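\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\ball}{\mathit{Ball}}
\newcommand{\Ex}{\mathbb{E}}
\DontPrintSemicolon
\SetKwProg{Proc}{Procedure}{}{}

\title{Decremental Single-Source Shortest Paths on Undirected Graphs\\ from a Single Table of Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Decremental single-source shortest paths (SSSP) is the problem of tracking the distances from a fixed node while edges are deleted or become heavier. Henzinger, Krinninger, and Nanongkai [JACM 2018] proved that, in an undirected graph with $n$ nodes, $m$ edges, and integer weights from $1$ to $W$, $(1+\epsilon)$-approximate distances can be maintained in expected total time $m^{1+o(1)}\log W$ against an oblivious adversary. We give a short, self-contained proof of their theorem. The answers are always correct, queries take constant time, and for constant $\epsilon$ the subpolynomial factor is $2^{O(\sqrt{\log n\log\log n})}$.

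The original proof and its later refinements build a tower of hop sets, each maintained by shortest-path trees that run on the one below. Our algorithm has one sparse table of distance labels and one loop, which multiplies the smallest unsupported label by a fixed factor. Its accuracy follows from one invariant: a label for a distance $d$ has stretch at most $1+\eta\log(2d)$, for a small $\eta$. The only subroutines are Dijkstra's algorithm, heaps, and search trees.
\end{abstract}

\section{Introduction}\label{sec:intro}

A decremental graph algorithm is a data structure that answers queries about a graph while the graph loses edges. For \emph{single-source shortest paths (SSSP)}, the input is an undirected graph with $n$ nodes, initially $m$ edges, integer weights from $1$ to $W$, and a source $s$. The operations are the following.
\begin{itemize}
\item \textsc{Delete}$(u,v)$ and \textsc{Increase}$(u,v,\Delta)$ remove the edge $(u,v)$ or add $\Delta>0$ to its weight.
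\item \textsc{Distance}$(v)$ returns an estimate $\delta(s,v)$ with $\dist(s,v)\le\delta(s,v)\le(1+\epsilon)\dist(s,v)$.
\end{itemize}
We ask for constant query time and measure the \emph{total update time} over the whole sequence of updates. The adversary is \emph{oblivious}: this sequence does not depend on the random choices of the algorithm.

\paragraph{Related Work}
The tree of Even and Shiloach~\cite{ES81} (ES-tree) maintains exact distances in unweighted graphs in total time $O(mn)$. Bernstein and Roditty~\cite{BR11} obtained $n^{2+o(1)}$ for approximate distances. Henzinger, Krinninger, and Nanongkai~\cite{HKN18} then reached almost linear time, also for weighted graphs. With $L=\log((\log n)/\epsilon)$, their main theorem gives, for every $0<\epsilon\le1$, a Las Vegas algorithm with constant query time and expected total update time
\begin{equation}\label{eq:hkn}
O\bigl(m^{1+O(L^{5/4}/\log^{1/4}n)}\log W+n\bigr).
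\end{equation}
Their proof alternates between two reductions. Approximate SSSP up to some distance is used to maintain approximate balls. The balls define a hop set, on which a \emph{monotone ES-tree}~\cite{HKN16} maintains approximate SSSP up to a larger distance.

Chechik~\cite{Che18} and \L{}\k{a}cki and Nazari~\cite{LN22} refined this approach and lowered the subpolynomial factor to $2^{\tilde O(\sqrt{\log n})}$ for constant $\epsilon$. Building on~\cite{PW20}, Bernstein, Probst Gutenberg, and Saranurak~\cite{BPS21} obtained almost linear time deterministically by adding expander techniques. All of these algorithms keep a hop set or an emulator for each distance scale and run variants of the ES-tree on rounded graphs into which edges are inserted. Recently, Cui, Li, Miao, and Wang~\cite{CLMW26} gave a deterministic almost-linear-time algorithm that works even for directed graphs. It is an interior point method on top of the dynamic minimum-ratio cut structure of~\cite{BCK24}, which in turn rests on expander hierarchies.

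A far more elementary approach is known when cubic time is acceptable. Karczmarz and \L{}\k{a}cki~\cite{KL20} maintain approximate distances between all pairs by locally correcting a table of estimates until no correction applies.

\paragraph{Our Results}
We show that a label-correcting algorithm of this kind proves the theorem of~\cite{HKN18}. Our algorithm (Theorem~\ref{thm:main}) is Las Vegas, has constant query time, and for every $0<\epsilon\le1$ has expected total update time
\begin{equation}\label{eq:ours}
O\bigl(m\cdot2^{O(\sqrt{L\log n}+L)}\log W+n\bigr).
\end{equation}
This is within~\eqref{eq:hkn} and has the same form as the bounds of~\cite{Che18,LN22}.\footnote{Both bounds omit the constant time that any algorithm needs to read an update. This matters only if there are far more than $m$ weight increases.}

The contribution is the simplicity of the proof. After a standard reduction to polynomially bounded distances, the algorithm works on one graph with one repair loop. It has no recursion, no layers of hop sets or emulators, and no ES-trees. It does not maintain distances to sampled sets, and it never changes a ball once it has computed it. The analysis has no additive errors, hop counts, or stretched edges. Their place is taken by one calculation, in Lemma~\ref{lem:upper}. No result on dynamic graphs or hop sets is used as a black box.

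Several ingredients come from earlier work. Random priorities, and the walk to nodes of higher priority with growing radii, are due to Thorup and Zwick~\cite{TZ05,TZ06}. Sampling edges instead of nodes is from~\cite{HKN18}, and ordering a ball by departure times follows the analysis of decremental bunches by Roditty and Zwick~\cite{RZ12}. Detours through the nearby center of a much larger ball, taken from a cover of small overlap, appear in~\cite{Che18,PW20,BPS21}. Never decreasing a label is the principle of the monotone ES-tree~\cite{HKN16}. An error that grows with each doubling of a path is familiar from~\cite{Coh00,KL20,LN22}. What we believe to be new is the table itself: its labels for pairs of balls let balls of all radii support each other directly, and its own entries signal when another ball is needed.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} explains the idea. Section~\ref{sec:clusters} contains all probabilistic arguments. Section~\ref{sec:sssp} gives the algorithm for bounded distances, and Section~\ref{sec:together} extends it to all distances. Section~\ref{sec:conclusion} closes with two questions.

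\section{Preliminaries}\label{sec:prelim}

Logarithms have base $2$, and we assume $n\ge4$ and $W\ge2$. Nodes that cannot be reached from $s$ at the start are discarded in time $O(m+n)$. We may therefore assume that the initial graph $G=(V,E)$ is connected, so that $n-1\le m\le n^2$. We treat a deletion as an increase of the weight to $\infty$. Thus \emph{the set $E$ never changes}.

We write $w(u,v)$ and $\dist(u,v)$ for the current weights and distances. Both are non-decreasing over time, and distinct nodes are at distance at least $1$. For $U\subseteq V$, let $E[U]$ be the set of edges with at least one endpoint in $U$. For a real number $r>0$, let
\[
\ball(c,r)=\{v\in V\mid\dist(c,v)\le r\}.
\]
Dijkstra's algorithm computes this set in time $O(|E[\ball(c,r)]|\log n)$.

A \emph{cluster} $C$ is a snapshot of a ball. It has a center $c_C$ and a radius $r_C$, and its nodes are those of $\ball(c_C,r_C)$ at the moment when $C$ is created. Clusters are never modified or removed. Two clusters may have the same nodes and still be distinct. Since balls only shrink, we have the following.

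\begin{observation}\label{obs:contain}
If $C$ is a cluster and currently $\dist(c_C,v)\le r_C$, then $v\in C$.
\end{observation}

\section{Technical Overview}\label{sec:overview}

\paragraph{General Idea}
The ES-tree is slow because it raises its distance labels in unit steps. We want to raise them by a factor of $1+\rho$, where $1/\rho=n^{o(1)}$, so that each label changes only $n^{o(1)}$ times. To keep the resulting errors under control, we allow a label for a distance $d$ the stretch $\sigma(d)=1+\eta\log(2d)$, where $\eta\approx\epsilon/\log n$. Suppose that a shortest path of length $d$ is cut into pieces of lengths $d-a$ and $a\le d/2$, and that both pieces have labels. These labels add up to at most
\[
\sigma(d)(d-a)+\sigma(d/2)\,a=\sigma(d)\,d-\eta a.
\]
The slack $\eta a$ pays for a raise by the factor $1+\rho$ as long as $a$ is somewhat larger than $\rho d/\eta$.

\paragraph{A Sparse Table}
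We cannot afford labels for all pairs of nodes. However, the same slack also pays for a detour whose length is a small fraction of $\eta a$. So it suffices to have a cluster $C$ of radius about $a$ whose center is that close to the end $v$ of the path; see Figure~\ref{fig:detour}. Each cluster keeps a label for each of its nodes. To estimate the distance from the center of a cluster $B$ to $v$, we follow the path until we are in $C$, move to the center of $C$, and move from there to $v$. The best way of getting from center to center is recorded in a label for the pair $B,C$. If every node lies in few clusters, the table has almost linear size.

\paragraph{Clusters on Demand}
The cluster $C$ is needed only at the moment when a label of $v$ is raised. At that moment the smaller labels of $v$ tell us whether a suitable cluster exists. If none does, we create one with Dijkstra's algorithm. Random priorities guide the choice of its center and ensure that every node joins few clusters over the entire sequence of updates.

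\begin{figure}[htbp]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.6pt}]
\node[dot,label=below:$c_B$] (b) at (0,0) {};
\node[dot,label=below:$y$] (y) at (6,0) {};
\node[dot,label=below:$x$] (x) at (7.5,0) {};
\node[dot,label=below:$v$] (v) at (11,0) {};
\node[dot,label=above:$c_C$] (c) at (11,1) {};
\draw[dotted,thick] (b)--(y) (x)--(v);
\draw[very thick] (b) to[bend left=18] node[above] {$\ell(B,y)$} (y);
\draw[very thick] (y)--node[above] {$w(y,x)$} (x);
\draw[very thick] (x)--node[above,sloped] {$\ell(C,x)$} (c);
\draw[very thick] (c)--node[right] {$\ell(C,v)$} (v);
\draw[<->] (0,-0.8)--node[below] {$d-a$} (6,-0.8);
\draw[<->] (6,-0.8)--node[below] {$a$} (11,-0.8);
\end{tikzpicture}
\caption{A shortest path from $c_B$ to $v$ (horizontal) and the detour through $c_C$ (solid). The first three solid pieces form a candidate for the label $\ell(B,C)$.}
\label{fig:detour}
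\end{figure}

\section{From Random Priorities to Sparse Clusters}\label{sec:clusters}

Fix an integer $k\ge1$ and set $K=\lceil m^{1/k}\rceil$. At initialization, every edge $e$ independently draws a \emph{priority} $p(e)\in\{0,\dots,k-1\}$ such that $\Pr[p(e)\ge i]=K^{-i}$ for $0\le i\le k-1$. The priority of a node is the largest priority of an incident edge.

A cluster $C$ is \emph{admissible} if, when it is created, no node of $\ball(c_C,2r_C)$ has higher priority than $c_C$. We denote by $M(C)$ the size of $E[\ball(c_C,2r_C)]$ at that moment.

\begin{proposition}\label{pro:clusters}
Fix a sequence of updates and a finite set $R$ of radii. Suppose that an algorithm, which may look at the priorities, creates admissible clusters with radii in $R$, no two of them with the same center and the same radius. Let $N(x)$ be the total number of these clusters that contain the node $x$. Then
\[
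\Ex\bigl[N(x)^2\bigr]\le8\,(k|R|K)^2\quad\text{for every $x$,}
\qquad\text{and}\qquad
\Ex\Bigl[\sum_CM(C)\Bigr]\le2m\cdot k|R|K.
\]
\end{proposition}

\begin{proof}
For a node $u$ and a radius $r$, the set $E[\ball(u,r)]$ shrinks over time in a way that does not depend on the priorities. Hence we can fix, before the priorities are drawn, an order of $E$ in which every version of this set is a prefix. Call it the \emph{$(u,r)$-order}.

\emph{First bound.} Call an edge a \emph{record} of an order if no earlier edge has higher priority. Suppose that a cluster with center $c$ and radius $r$ contains $x$. When it is created, we have
\[
c\in\ball(x,r)\subseteq\ball(c,2r).
\]
By admissibility, an edge that gives $c$ its priority has maximum priority in $E[\ball(x,r)]$. So $c$ is an endpoint of a record of the $(x,r)$-order. If $X_{r,i}$ is the number of records of priority $i$ in this order, it follows that $N(x)\le2\sum_{r\in R}\sum_{i<k}X_{r,i}$.

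For $i<k-1$, go through the edges of priority at least $i$ in this order. Each has priority above $i$ with probability $1/K$, independently, and no record of priority $i$ comes after the first one that does. So $X_{r,i}$ is dominated by a geometric variable with mean $K$. The variable $X_{r,k-1}$ is binomial with mean $m/K^{k-1}\le K$. In both cases $\Ex[X_{r,i}^2]\le2K^2$, and the Cauchy--Schwarz inequality gives the claim.

\emph{Second bound.} For an edge $e$, an endpoint $c$ of $e$, and $r\in R$, let $Y_{e,c,r}$ be the length of the longest prefix of the $(c,2r)$-order that has no edge of priority above $p(e)$. If $C$ has center $c$ and radius $r$, and $e$ gives $c$ its priority, then $M(C)\le Y_{e,c,r}$ by admissibility. Hence $\sum_CM(C)$ is at most the sum of these $2m|R|$ variables.

Condition on $p(e)=i$, an event of probability at most $K^{-i}$. If $i<k-1$, every other edge has priority above $i$ with probability $K^{-(i+1)}$, independently. The prefix then contains at most $K^{i+1}-1$ edges besides $e$ in expectation. If $i=k-1$, its length is at most $m\le K^{i+1}$. Therefore $\Ex[Y_{e,c,r}]\le\sum_{i<k}K^{-i}K^{i+1}=kK$.
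\end{proof}

\section{From Sparse Clusters to Approximate SSSP}\label{sec:sssp}

We now solve the problem for distances up to a bound $D$. The running time depends on $D$ only through $\log D$.

\begin{proposition}\label{pro:bounded}
Let $D\ge n$ and $0<\epsilon\le1$, let $1\le k\le\log n$ be an integer, and set $\lambda=\lceil52\log(2D)/\epsilon\rceil$. There is a decremental algorithm that explicitly maintains, for every node $v$, a non-decreasing estimate $\delta(s,v)$ with the following properties.
\begin{description}
\item[P1] $\delta(s,v)\ge\dist(s,v)$.
\item[P2] If $\dist(s,v)\le D$, then $\delta(s,v)\le(1+\epsilon)\dist(s,v)$.
\item[P3] If every edge is updated $O(\lambda)$ times, the expected total update time is $O(m^{1+2/k}\lambda^{k+8})$.
\end{description}
Properties P1 and P2 hold for every outcome of the random choices.
\end{proposition}

\subsection{Algorithm Description}

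The algorithm draws the priorities of Section~\ref{sec:clusters} and keeps a growing family of clusters. The first cluster, $S$, has center $s$ and radius $D$. Two distinct clusters $B$ and $C$ are \emph{adjacent} if there is an edge $(y,x)\in E$ with $y\in B$ and $x\in C$.

The table has two kinds of \emph{labels}. Each label stands for a distance and has a list of \emph{candidates}, which are sums that are always evaluated at the current values.
\begin{itemize}
\item For every unordered pair of adjacent clusters $B,C$, the \emph{pair label} $\ell(B,C)$ stands for $\dist(c_B,c_C)$. Its candidates are
\begin{equation}\label{eq:pair}
\ell(B,y)+w(y,x)+\ell(C,x)\qquad\text{for all $(y,x)\in E$ with $y\in B$ and $x\in C$.}
\end{equation}
\item For every cluster $B$ and node $v\in B$, the \emph{node label} $\ell(B,v)$ stands for $\dist(c_B,v)$. Its candidates are
\begin{equation}\label{eq:node}
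\ell(B,C)+\ell(C,v)\qquad\text{for all clusters $C$ adjacent to $B$ with $v\in C$.}
\end{equation}
\end{itemize}
Creating a cluster adds all labels and candidates that involve it. The labels $\ell(B,c_B)$ are $0$ forever. All other labels start at $1$.

A label is \emph{unsupported} if its value lies in $[1,2D]$ and none of its candidates is strictly smaller than this value. For a node $v$ and a number $z$, we say that a cluster $C$ \emph{serves} $(v,z)$ if
\begin{equation}\label{eq:serve}
v\in C,\qquad z/\lambda^{k+1}\le r_C\le z/\lambda,\qquad\text{and}\qquad\ell(C,v)\le6r_C/\lambda.
\end{equation}

Set $\rho=\lambda^{-(k+2)}$. We run \textsc{Repair} (Algorithm~\ref{alg:repair}) after creating $S$ and after every update. The estimate $\delta(s,v)$ is $\ell(S,v)$ if this label exists and is at most $2D$, and it is $\infty$ otherwise.

\begin{algorithm}[htbp]
\caption{Maintaining the table}\label{alg:repair}
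\Proc{\textup{\textsc{Repair}}}{
  \While{some label is unsupported}{
    choose an unsupported label of minimum value $z$\;
    \eIf{it is a node label $\ell(B,v)$ and no cluster serves $(v,z)$}{
      \textsc{NewCluster}$(v,z)$\;
    }{
      raise the label to $(1+\rho)z$\;
    }
  }
}
\BlankLine
\Proc{\textup{\textsc{NewCluster}}$(v,z)$}{
  $c\gets v$\;
  $r\gets$ the number $\lambda^j$, $j\in\mathbb Z$, with $z/\lambda^{k+1}<\lambda^j\le z/\lambda^k$\;
  \While{some $c'\in\ball(c,2r)$ has higher priority than $c$}{
    $c\gets c'$ and $r\gets\lambda r$\;
  }
  create a cluster with center $c$ and radius $r$\;
}
\end{algorithm}

The body of the loop in \textsc{NewCluster} runs at most $k-1$ times, since the priority of $c$ grows each time. The new cluster is admissible, and its radius lies in $[z/\lambda^{k+1},z/\lambda]$. In particular, no cluster has radius above $D$. Radii below $1$ are allowed and give clusters with a single node, which is why short distances need no separate treatment.

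\subsection{Analysis of Approximation Guarantee}

The three lemmas below hold at all times, including between two iterations of \textsc{Repair}.

\begin{lemma}[No Underestimation]\label{lem:lower}
A label that is at most $2D$ and strictly smaller than all unsupported labels is at least the distance it stands for.
\end{lemma}

\begin{proof}
Take a counterexample of minimum value. It is not of the form $\ell(B,c_B)$, so its value lies in $[1,2D]$. As it is not unsupported, it has a strictly smaller candidate. The two labels in this candidate are strictly smaller as well, so by minimality they are at least the distances they stand for. By the triangle inequality, the candidate is then at least the distance that the counterexample stands for. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:pair}
A pair label is at most $1+\rho$ times each of its candidates.
\end{lemma}

\begin{proof}
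A pair label has all its candidates from the moment it is created, because clusters and $E$ never change. These candidates are at least $1$ and never decrease. The label starts at $1$ and is raised only when it is at most every candidate.
\end{proof}

Set $\eta=52/\lambda$ and $\sigma(d)=1+\eta\log(2d)$. The function $\sigma$ is increasing, and
\[
\sigma(d/2)=\sigma(d)-\eta,\qquad 1\le\sigma(d)\le1+\epsilon\le2\quad\text{for }1/2\le d\le D.
\]

\begin{lemma}[Stretch Invariant]\label{lem:upper}
If $B$ is a cluster and $v$ is a node with $0<d=\dist(c_B,v)\le r_B$, then $\ell(B,v)\le\sigma(d)\,d$.
\end{lemma}

\begin{proof}
New labels satisfy the invariant because $d\ge1$. Updates preserve it because distances only grow. So assume that the invariant holds and that \textsc{Repair} is about to raise a label $z=\ell(B,v)$ with $0<d=\dist(c_B,v)\le r_B$. We have to show that $(1+\rho)z\le\sigma(d)\,d$.

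Some cluster $C$, with center $c$ and radius $r$, serves $(v,z)$. By~\eqref{eq:serve} we have $\ell(C,v)<z$, and $z$ is the smallest value of an unsupported label. So Lemma~\ref{lem:lower} applies to $\ell(C,v)$. Moreover, $z\le2d$ by the invariant. Hence~\eqref{eq:serve} gives
\begin{equation}\label{eq:close}
\dist(c,v)\le6r/\lambda\le r/2\qquad\text{and}\qquad r\le z/\lambda\le d/2.
\end{equation}
In particular $r<r_B$, so $C\ne B$.

Follow a shortest path from $v$ to $c_B$, as in Figure~\ref{fig:detour}. Let $y$ be its first node with $\dist(v,y)>r/2$, let $x$ be the node before $y$, and set $a=\dist(v,y)$. Then
\[
\dist(c_B,y)=d-a\le r_B\qquad\text{and}\qquad\dist(c,x)\le\dist(c,v)+\dist(v,x)\le r.
\]
By Observation~\ref{obs:contain}, $y\in B$ and $x\in C$. Thus $B$ and $C$ are adjacent, and $z\le\ell(B,C)+\ell(C,v)$ because $\ell(B,v)$ is unsupported. We now apply Lemma~\ref{lem:pair} to $\ell(B,C)$, and then the invariant to the three node labels that appear. Since $x$ and $v$ are within distance $r\le d/2$ of $c$, and $\sigma(d/2)\ge1$, we obtain
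\begin{align*}
\frac{z}{1+\rho}
&\le\ell(B,y)+w(y,x)+\ell(C,x)+\ell(C,v)\\
&\le\sigma(d)(d-a)+\sigma(d/2)\bigl(w(y,x)+\dist(c,x)+\dist(c,v)\bigr)\\
&\le\sigma(d)(d-a)+(\sigma(d)-\eta)\bigl(a+2\dist(c,v)\bigr)&&\text{(triangle inequality)}\\
&\le\sigma(d)\,d-\eta a+4\dist(c,v)&&\text{($\sigma(d)\le2$)}\\
&\le\sigma(d)\,d-26r/\lambda+24r/\lambda&&\text{($a>r/2$ and \eqref{eq:close})}\\
&\le\sigma(d)\,d-2\rho z&&\text{($r\ge z/\lambda^{k+1}$).}
\end{align*}
The left-hand side is at least $(1-\rho)z$, so $(1+\rho)z\le\sigma(d)\,d$.
\end{proof}

When \textsc{Repair} stops, no label is unsupported, and Lemma~\ref{lem:lower} gives P1. If $\dist(s,v)\le D$, then $v\in S$, and Lemma~\ref{lem:upper} gives $\ell(S,v)\le(1+\epsilon)\dist(s,v)\le2D$. This is P2.

\subsection{Running Time Analysis}

\begin{lemma}\label{lem:new}
The cluster created by a call \textsc{NewCluster}$(v,z)$ contains $v$, and no earlier cluster has the same center and the same radius.
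\end{lemma}

\begin{proof}
The procedure maintains $\dist(v,c)\le3r/\lambda$. This holds at the start, and in each step $\dist(v,c')\le3r/\lambda+2r\le3(\lambda r)/\lambda$. So the new cluster contains $v$. An earlier cluster $C$ with the final center $c$ and radius $r$ would contain $v$ by Observation~\ref{obs:contain}, and it would satisfy $\ell(C,v)\le2\dist(c,v)\le6r/\lambda$ by Lemma~\ref{lem:upper}. Then $C$ would serve $(v,z)$, and the call would not have been made.
\end{proof}

The radii of the clusters other than $S$ lie in the set $R$ of integer powers of $\lambda$ in $(\lambda^{-k-1},2D/\lambda]$, and $|R|\le k+\log(2D)\le\lambda$. By Lemma~\ref{lem:new} there are at most $n\lambda+1$ clusters. A label above $2D$ is not raised again, so every label is raised at most
\[
T=O(\rho^{-1}\log(2D))=O(\lambda^{k+3})
\]
times.\footnote{All proofs remain valid if a raise multiplies the label by any factor between $1+\rho/2$ and $1+\rho$. On a word RAM one can therefore raise $z$ to $z+\rho\lfloor z\rfloor$. Every label is then an integer multiple of $\rho$ and takes $O(\log D+k\log\lambda)$ bits, which is $O(\log(n/\epsilon))$ in Section~\ref{sec:together}.} In particular, \textsc{Repair} always stops.

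\begin{lemma}[Running Time (Property P3)]
If every edge is updated $O(\lambda)$ times, the algorithm can be implemented with expected total update time $O(m^{1+2/k}\lambda^{k+8})$.
\end{lemma}

\begin{proof}
Every node keeps a list of its clusters and node labels, and the pair labels are kept in a search tree. Every label keeps its candidates in a heap. Every label and every edge has a list of the candidates in which it occurs. One further heap holds the unsupported labels. All these structures have size polynomial in $n\lambda$, so an operation on them takes time $O(\log(n\lambda))=O(\lambda)$.

Let $N(x)$ be the final number of clusters that contain $x$, now including $S$, and set
\[
Q=\sum_{(x,y)\in E}\bigl(N(x)+N(y)\bigr)^2.
\]
By Lemma~\ref{lem:new}, Proposition~\ref{pro:clusters} applies to the clusters other than $S$. As $k,|R|\le\lambda$, it gives $\Ex[Q]=O(m\lambda^4K^2)$. Drawing the priorities and computing $S$ takes time $O(m\lambda)$. The remaining work has three parts.

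\emph{Labels and candidates.} An edge $(x,y)$ gives at most $N(x)N(y)$ candidates of the form~\eqref{eq:pair}, and a node $v$ gives at most $N(v)^2$ of the form~\eqref{eq:node}. So there are $O(Q)$ candidates and labels. To add those of a new cluster, we scan, for each of its nodes, the cluster lists of this node and of its neighbors. This takes $O(Q)$ operations in total. A candidate changes at most $2T+O(\lambda)$ times. Each change of a candidate or label costs $O(1)$ heap operations, so this part takes time $O(\lambda QT)$.

\emph{Tests for a serving cluster.} A test at $v$ takes time $O(N(v))$. It is followed either by a raise of one of the $N(v)$ labels of $v$ or by the creation of a cluster that contains $v$. Hence there are at most $N(v)(T+1)$ tests at $v$, and all tests together take time $O(QT)$.

\emph{Searches.} A call of \textsc{NewCluster} that creates $C$ runs Dijkstra's algorithm at most $k$ times. Each explored ball lies in the next one, because $\ball(c,2r)\subseteq\ball(c',4r)$ and $4r\le2\lambda r$. The call therefore takes time $O(kM(C)\log n)$. By Proposition~\ref{pro:clusters}, all calls together take expected time $O(m\lambda^4K)$.

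The expected total is $O(m\lambda^5K^2T)$, and $K\le2m^{1/k}$.
\end{proof}

This completes the proof of Proposition~\ref{pro:bounded}.

\section{Putting Everything Together}\label{sec:together}

It remains to handle large weights and frequent weight increases. We use the standard rounding technique~\cite{KS97}, as in the last step of~\cite{HKN18}.

\begin{theorem}\label{thm:main}
Let $0<\epsilon\le1$ and $L=\log((\log n)/\epsilon)$. For undirected graphs with integer weights from $1$ to $W$ under edge deletions and weight increases, there is an algorithm that answers every query in constant worst-case time with an estimate satisfying $\dist(s,v)\le\delta(s,v)\le(1+\epsilon)\dist(s,v)$. The answers are always correct. Against an oblivious adversary, its expected total update time, besides constant time for reading each update, is
\[
O\bigl(m\cdot2^{O(\sqrt{L\log n}+L)}\log W+n\bigr).
\]
This is within the bound~\eqref{eq:hkn}. For $1/\epsilon=\polylog n$ it is $O(m^{1+o(1)}\log W+n)$.
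\end{theorem}

\begin{proof}
We achieve stretch $(1+\epsilon)^3\le1+7\epsilon$, which suffices after dividing $\epsilon$ by $7$.

\emph{Algorithm.} For every edge we store $\hat w(e)=\lfloor(1+\epsilon)w(e)\rfloor$. We recompute this value only when $w(e)$ has grown by a factor of more than $1+\epsilon$ since the last computation. As weights are integers, $w(e)\le\hat w(e)\le(1+\epsilon)w(e)$ at all times.

Set $D=6n/\epsilon$ and $J=\lceil\log(2W)\rceil$. For $0\le j\le J$, let $G_j$ be the graph in which $e$ has weight $\lceil\hat w(e)/2^j\rceil$ if $\hat w(e)\le2^jD$, and weight $\infty$ otherwise. We run the algorithm of Proposition~\ref{pro:bounded} on every $G_j$, with $k=\lceil\sqrt{\log n/\log\lambda}\,\rceil$, and call its estimates $\delta_j(v)$. The answer for $v$ is $2^j\delta_j(v)$ for the smallest $j$ with $\delta_j(v)\le D$, or $\infty$ if there is no such $j$. The estimates never decrease, so this index only grows. We store it for every node and advance it when estimates change, at an additional total cost of $O(nJ)$. A query then takes constant time.

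\emph{Approximation.} Let $\hat d$ and $d_j$ be the distances from $s$ to $v$ under $\hat w$ and in $G_j$, respectively. It suffices to show that the answer lies in $[\hat d,(1+\epsilon)^2\hat d\,]$. The lower bound holds because $\hat d\le2^jd_j\le2^j\delta_j(v)$ for every $j$. For the upper bound, let $\hat d$ be finite. A shortest path has fewer than $n$ edges, so
\begin{equation}\label{eq:round}
d_j\le\hat d/2^j+n\qquad\text{whenever }\hat d\le2^jD.
\end{equation}
Consequently, every index $i$ with $\hat d\le2^{i+1}n/\epsilon$ has $d_i\le D/2$ and thus $\delta_i(v)\le D$. This includes $i=J$, since $\hat d\le2Wn$. So the smallest index $j$ with $\delta_j(v)\le D$ exists, and it satisfies $\hat d/2^j\le d_j\le D$. If $j=0$, no rounding takes place and $d_0=\hat d$. If $j\ge1$, minimality gives $\hat d>2^jn/\epsilon$, and~\eqref{eq:round} gives $2^jd_j\le(1+\epsilon)\hat d$. In both cases P2 yields $2^j\delta_j(v)\le(1+\epsilon)^2\hat d$.

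\emph{Running time.} When $\hat w(e)$ changes from $b$ to $b'$, we update only the graphs $G_j$ with $b/D\le2^j<b'$. In all others the weight of $e$ stays $\infty$ or stays $1$. These indices form an interval whose lower end only grows, so a pointer for each edge locates them in total time $O(mJ)$. An update reaches $G_j$ only if $w(e)$ has grown by a factor of more than $1+\epsilon$, from a value of at most $2^jD$ to a value above $2^{j-1}$. This happens $O(\log(2D)/\epsilon)=O(\lambda)$ times for each edge. The updates to $G_j$ do not depend on the random choices, so P3 applies.

By $m\le n^2$ and the choice of $k$, each of the $J+1=O(\log W)$ instances takes expected time
\[
O\bigl(m^{1+2/k}\lambda^{k+8}\bigr)=O\bigl(m\cdot2^{5\sqrt{\log n\log\lambda}}\,\lambda^9\bigr).
\]
Since $\lambda=O(\log(n/\epsilon)/\epsilon)$, we have $\log\lambda=O(L)$, and the stated bound follows. Finally, $L\ge1$ and $\log m=\Theta(\log n)$, so
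\[
\sqrt{L\log n}+L\le2L^{5/4}\log^{3/4}n=O\bigl(L^{5/4}/\log^{1/4}n\bigr)\cdot\log m.
\]
Thus~\eqref{eq:ours} is within~\eqref{eq:hkn} for every $0<\epsilon\le1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

One table of labels, repaired in increasing order of value, maintains approximate distances in a decremental undirected graph in almost linear time. Two questions remain about how far this approach goes. First, randomness enters only through Proposition~\ref{pro:clusters}. Is there a comparably simple way to keep the overlap small against an adaptive adversary, without the machinery of~\cite{BPS21,CLMW26}? Second, the subpolynomial overhead comes from balancing the overlap $m^{1/k}$ against the range $\lambda^k$ of radii in~\eqref{eq:serve}. Can a different choice of candidates reduce it to a polylogarithmic factor?

\begin{thebibliography}{CLMW26}
\small

\bibitem[BCK+24]{BCK24}
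J.~van den Brand, L.~Chen, R.~Kyng, Y.~P.~Liu, S.~Meierhans, M.~Probst Gutenberg, and S.~Sachdeva. Almost-linear time algorithms for decremental graphs: Min-cost flow from duality. In \emph{FOCS}, 2024.

\bibitem[BPS21]{BPS21}
A.~Bernstein, M.~Probst Gutenberg, and T.~Saranurak. Deterministic decremental SSSP and approximate min-cost flow in almost-linear time. In \emph{FOCS}, 2021. arXiv:2101.07149.

\bibitem[BR11]{BR11}
A.~Bernstein and L.~Roditty. Improved dynamic algorithms for maintaining approximate shortest paths under deletions. In \emph{SODA}, 2011.

\bibitem[Che18]{Che18}
S.~Chechik. Near-optimal approximate decremental all pairs shortest paths. In \emph{FOCS}, 2018.

\bibitem[CLMW26]{CLMW26}
B.~Cui, H.~Li, X.~Miao, and H.~Wang. Partially dynamic single-source shortest paths in almost-linear time. arXiv:2610.07468, 2026.

\bibitem[Coh00]{Coh00}
E.~Cohen. Polylog-time and near-linear work approximation scheme for undirected shortest paths. \emph{Journal of the ACM} 47(1), 2000.

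\bibitem[ES81]{ES81}
S.~Even and Y.~Shiloach. An on-line edge-deletion problem. \emph{Journal of the ACM} 28(1), 1981.

\bibitem[HKN16]{HKN16}
M.~Henzinger, S.~Krinninger, and D.~Nanongkai. Dynamic approximate all-pairs shortest paths: Breaking the $O(mn)$ barrier and derandomization. \emph{SIAM Journal on Computing} 45(3), 2016.

\bibitem[HKN18]{HKN18}
M.~Henzinger, S.~Krinninger, and D.~Nanongkai. Decremental single-source shortest paths on undirected graphs in near-linear total update time. \emph{Journal of the ACM} 65(6), 2018. Announced at FOCS 2014. arXiv:1512.08148.

\bibitem[K\L20]{KL20}
A.~Karczmarz and J.~\L{}\k{a}cki. Simple label-correcting algorithms for partially dynamic approximate shortest paths in directed graphs. In \emph{SOSA}, 2020.

\bibitem[KS97]{KS97}
P.~N.~Klein and S.~Subramanian. A randomized parallel algorithm for single-source shortest paths. \emph{Journal of Algorithms} 25(2), 1997.

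\bibitem[\L{}N22]{LN22}
J.~\L{}\k{a}cki and Y.~Nazari. Near-optimal decremental hopsets with applications. In \emph{ICALP}, 2022. arXiv:2009.08416.

\bibitem[PW20]{PW20}
M.~Probst Gutenberg and C.~Wulff-Nilsen. Deterministic algorithms for decremental approximate shortest paths: Faster and simpler. In \emph{SODA}, 2020. arXiv:2001.10809.

\bibitem[RZ12]{RZ12}
L.~Roditty and U.~Zwick. Dynamic approximate all-pairs shortest paths in undirected graphs. \emph{SIAM Journal on Computing} 41(3), 2012.

\bibitem[TZ05]{TZ05}
M.~Thorup and U.~Zwick. Approximate distance oracles. \emph{Journal of the ACM} 52(1), 2005.

\bibitem[TZ06]{TZ06}
M.~Thorup and U.~Zwick. Spanners and emulators with sublinear distance errors. In \emph{SODA}, 2006.

\end{thebibliography}

\end{document}
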